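\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand\calT{{\mathcal T}}
\newcommand\calD{{\mathcal D}}
\newcommand\calE{{\mathcal E}}
\newcommand\calG{{\mathcal G}}
\newcommand\calL{{\mathcal L}}
\newcommand\calC{{\mathcal C}}
\renewcommand\S{\Sigma}
\newcommand\D{\nabla}
\newcommand\e{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\bK{\underline{K}}
\newcommand\bB{\underline{B}}
\newcommand\bZ{\underline{Z}}
\newcommand\bchi{\underline{\chi}}
\newcommand\Rm{{\rm Rm}}
\newcommand\Ric{{\rm Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{An extension of the black hole topology theorem\\ to Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Galloway and Schoen, the Einstein equations and the dominant energy condition force an outer apparent horizon to be of positive Yamabe type, apart from a rigid exceptional case. We extend this theorem to Lovelock's equations, the general second order field equations in higher dimensions. Horizons are defined by a null expansion adapted to these equations, and their curvature radius is assumed large compared with the length scale of the couplings. No symmetry or stationarity is assumed. Outside the exceptional case, the horizon is of positive Yamabe type in five spacetime dimensions, and in all dimensions when the Gauss--Bonnet coupling is negative. For positive coupling, however weak, this fails from dimension six on. Nevertheless, obstructions of Schoen--Yau type, which exclude tori in particular, persist up to dimension nine. The proof combines an exact variation formula with the Ricci flow.
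\end{abstract}

\section{Introduction}

Hawking \cite{H} discovered that the dominant energy condition restricts the topology of black holes in four spacetime dimensions. Galloway and Schoen \cite{GS} found the form this restriction takes in higher dimensions. An outer apparent horizon is of positive Yamabe type, meaning that it carries a metric of positive scalar curvature, unless it is Ricci flat and satisfies further vanishing conditions. Galloway \cite{G1,G2} later showed that if the conclusion fails, then a whole outer neighborhood of the horizon is foliated by marginally trapped surfaces.

These results rest on the Einstein equations. In more than four dimensions, however, the Einstein tensor is only the first of a family of divergence free curvature tensors of second order in the metric, classified by Lovelock \cite{Lo}. The next one, the Gauss--Bonnet tensor, arises in string theory \cite{Z}. One is thus led to ask whether the topology theorem survives when these terms are present. R\'acz \cite{R} observed that the theorem holds in any metric theory if the energy condition is imposed on the Einstein tensor. In Lovelock gravity that condition does not follow from an energy condition on the matter. Mishra, Rahman and Sarkar \cite{MRS} treated stationary horizons in $f(R)$ gravity under an additional differential inequality. The work on Lovelock horizons known to us that bears on this question assumes a warped product metric; see for example \cite{DG,MWR}.

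In this paper we answer the question for dynamical horizons without symmetry. We work at weak coupling, the regime in which the equations are known to be well posed \cite{KR}. The hypothesis is a pointwise bound with a dimensional constant. Our main conclusions require no control of derivatives of curvature, or of the diameter, volume or injectivity radius of the horizon. When the couplings vanish we recover the theorems of \cite{GS,G2}.

The result cannot be obtained from \cite{GS} by continuity, since there is no margin of positivity with which to absorb the new terms. In fact its most obvious versions are false at arbitrarily weak coupling. If horizons are defined by the usual null expansion, the $3$-torus occurs. If they are defined by the expansion adapted to the theory, the K3 surface still occurs for one sign of the coupling. These examples are given at the end of the paper.

The proof has three ingredients. The first is an exact formula for the variation of the adapted expansion. It is obtained by transgression, in the manner of the Chern--Myers boundary term \cite{My} (for null boundaries see \cite{CP}). The arguments of \cite{GS,G1} then give a stability inequality, in which the scalar curvature of the horizon is accompanied by higher curvature terms of no definite sign. The second ingredient is Perelman's monotonicity formula \cite{P}, in the variant of \cite{Li}. We use it to show that a short Ricci flow removes all of these terms except a multiple of $|\Rm|^2$. This is a rigorous counterpart of the field redefinitions used in effective field theory. The third is a version of the Schoen--Yau descent \cite{SY} which tolerates the remaining term when it has the unfavorable sign.

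\section{The main result}

Consider a spacetime $(M^{n+1},g)$, $n\ge4$, and a spacelike hypersurface $V$ with future unit normal $U$ and second fundamental form $k=\la\D U,\cdot\,\ra$. Let $\S\subset V$ be a closed connected two-sided hypersurface, of dimension $m=n-1$, with induced metric $h$ and outward unit normal $N$. Put $K=U+N$ and $\bK=U-N$, and let $\chi=\la\D K,\cdot\,\ra$ and $\bchi=\la\D\bK,\cdot\,\ra$ be the null second fundamental forms of $\S$. Then $\theta=\tr\chi$ is the usual null expansion, and $A=\frac12(\chi-\bchi)$ is the second fundamental form of $\S$ in $V$, with trace $H$.

We use the notation of double forms \cite{La}. An $(i,j)$-form is an $i$-form whose values are $j$-vectors, and the product is $(a\otimes v)(a'\otimes v')=(a\wedge a')\otimes(v\wedge v')$. Forms of the types $(i,i)$ commute with one another. Their trace is $\tr\eta=\sum_Ie^I(\eta(e_I))$, summed over increasing multi-indices for any frame and its dual. Bilinear forms are regarded as $(1,1)$-forms. The curvature of $g$ is the $(2,2)$-form $\Omega$ with components $\Omega(X,Y;X',Y')=\la R(X,Y)Y',X'\ra$, and $r$ denotes the corresponding form for $h$. The Lovelock scalars of $h$ are $L_p=2^p\tr r^p$. Thus $L_1=S$ is the scalar curvature, $L_p=0$ for $2p>m$, and
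\begin{equation}\label{GB}
L_2=|\Rm|^2-4|\Ric|^2+S^2 .
\end{equation}

Lovelock's equations with couplings $\alpha_p$ and energy-momentum tensor $\calT$ read
\begin{equation}\label{field}
\calT(X,Y)=-\tr\big((X^\flat\otimes Y)F(\Omega)\big),\qquad F(x)=x+\sum_{2\le p\le n/2}2^{p-1}\alpha_px^p .
\end{equation}
The linear term of $F$ gives the Einstein tensor. Einstein--Gauss--Bonnet gravity is the case in which only $\alpha=\alpha_2$ is nonzero. The length scale of the theory is $\ell=\max_p|\alpha_p|^{1/(2p-2)}$. The dominant energy condition is the requirement that $\calT(X,Y)\ge0$ whenever $X$ and $Y$ are future causal.

We define the {\it Lovelock expansion} of $\S$ by
\begin{equation}\label{Theta}
\Theta=\tr\big(\chi\,\Phi(r,\tfrac12\chi\bchi)\big),\qquad \Phi(x,w)=\int_0^1F'(x+sw)\,ds .
\end{equation}
It equals $\theta$ when $\ell=0$. In Einstein--Gauss--Bonnet gravity,
\[
\Theta=\la h-4\alpha G,\chi\ra+\alpha\tr(\chi^2\bchi),
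\]
where $G$ is the Einstein tensor of $h$. In general, the part of $\Theta$ linear in $\chi$ gives the first variation along $K$ of the Jacobson--Myers entropy \cite{JM}, which replaces area in these theories. Expansions of this kind appear in work on the second law \cite{SW,BH}. Like $\theta$, the function $\Theta$ scales linearly when $K$ and $\bK$ are rescaled inversely. It vanishes on every cross section of a Killing horizon, since $\chi=0$ there.

We call $\S$ an {\it outer apparent horizon} if $\Theta=0$ on $\S$ and no surface in $V$ that lies outside $\S$ and is sufficiently $C^2$-close to it has $\Theta<0$ everywhere. For $\ell=0$ this is implied by the definition in \cite{GS}. The horizon is {\it exceptional} if an outer neighborhood of it is foliated by surfaces, beginning with $\S$, which are Ricci flat and on which $\chi$ and $\calT(U,K)$ vanish. This cannot happen if nearby surfaces outside $\S$ with $\Theta=0$ are also excluded. Finally, $\rho>0$ is a {\it curvature radius} for $\S$ if
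\begin{equation}\label{radius}
|\Omega|<\rho^{-2},\qquad |k|<\rho^{-1},\qquad |A|<\rho^{-1}\qquad\mbox{along }\S,
\end{equation}
where norms are taken in the Riemannian metric $g+2U^\flat\otimes U^\flat$.

\begin{thm}\label{main}
For each $n\ge4$ there is a constant $\kappa>0$ with the following property. Let $(M^{n+1},g)$ satisfy Lovelock's equations and the dominant energy condition. Let $\S^m$ be an outer apparent horizon in $V$ with a curvature radius $\rho$ such that $\ell\le\kappa\rho$. Then, unless $\S$ is exceptional, the following hold.
\begin{enumerate}
\item[(a)] If $n=4$, or if $\alpha_2\le-\ell^4/(\kappa\rho)^2$, then $\S$ is of positive Yamabe type.
\item[(b)] If $n\le8$ and $\S$ is oriented, then for any $\xi_1,\dots,\xi_{m-3}\in H^1(\S;\mathbb Z)$ the Poincar\'e dual of $\xi_1\cup\dots\cup\xi_{m-3}$ is an integer combination of classes of closed oriented embedded $3$-manifolds of positive Yamabe type.
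\item[(c)] If ${\rm diam}\,\S\le\Lambda\rho$, ${\rm vol}\,\S\ge\rho^m/\Lambda$, and $\ell/\rho$ is sufficiently small in terms of $n$ and $\Lambda$, then $\S$ is of positive Yamabe type or carries a Ricci flat metric.
\end{enumerate}
\end{thm}

The inequality in (a) holds in Einstein gravity. In Einstein--Gauss--Bonnet gravity, given $\ell\le\kappa\rho$, it says just that $\alpha\le0$. In any Lovelock theory with $\alpha_2<0$ it holds once $\rho$ is large enough. Parts (b) and (c) allow couplings of any sign.

A closed oriented $3$-manifold of positive Yamabe type has no aspherical prime factor \cite{GL2}. So in five spacetime dimensions an orientable horizon as in the theorem is a connected sum of spherical space forms and copies of $S^2\times S^1$, just as in Einstein gravity. The fundamental group of such a manifold has no rational homology in degree three. Hence (b) implies that for $n\le8$ the horizon admits no map of nonzero degree to the product of $T^{m-3}$ with a closed oriented aspherical $3$-manifold. In particular it is not a torus and has no torus summand.

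\medskip
\noindent
{\it Proof of the theorem:} We proceed in five steps.

\medskip
\noindent
{\it Step 1. The variation of $\Theta$.} Let $\S_t$ be a foliation of an open subset of $V$, with $\partial_t=\phi N$ and $\phi>0$. We consider forms on $V$ with values in the exterior algebra of the bundle $T\S_t$. A superscript $\top$ denotes projection of the values onto this bundle, and $D$ is the exterior derivative for the projected connection. We write $r$ for the curvature of that connection, which on each leaf agrees with the earlier $r$. Define $(1,1)$-forms $B,\bB$ and a $1$-form $\omega$ on $V$ by
\[
\D K=B+\omega K,\qquad \D\bK=\bB-\omega\bK .
\]
On the leaves, $B$ and $\bB$ restrict to $\chi$ and $\bchi$, and $\omega$ is dual to $X=(\D_NU)^\top$. In the normal direction,
\begin{equation}\label{Y}
B(N)=Y:=X-\D\ln\phi,\qquad \bB(N)=2X-Y,\qquad \omega(N)=k(N,N).
\end{equation}
Here and in Step 2, gradients and divergences are taken along the leaves.

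Put $W=\frac12B\bB$, $Z=(R(\cdot,\cdot)K)^\top$ and $\bZ=(R(\cdot,\cdot)\bK)^\top$. A section $v$ of $T\S_t$ satisfies $\D v=Dv+\frac12\la B,v\ra\bK+\frac12\la\bB,v\ra K$. Differentiating this and the equations for $\D K$ and $\D\bK$ gives the Gauss and Codazzi equations. With the Bianchi identity, they read
\begin{equation}\label{GC}
\Omega^\top=r+W,\qquad DB-\omega B=Z,\qquad D\bB+\omega\bB=\bZ,\qquad Dr=0 .
\end{equation}

We evaluate (\ref{field}) on $(U,K)$ using the frame $K,N,e_1,\dots,e_m$, whose dual is $-U^\flat,K^\flat,e^1,\dots,e^m$. The factor $-U^\flat\otimes K$ restricts all other forms to $TV$ and removes the $K$-components of their values. Modulo $K$ we have $\Omega=\Omega^\top-NZ$, and $(NZ)^2=0$. Therefore
\begin{equation}\label{constraint}
\calT(U,K)=\tr F(\Omega^\top)-\tr i_N\big(ZF'(\Omega^\top)\big),
\end{equation}
where $i_N$ is the interior product, and from now on traces are taken over the leaves.

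The polynomial $\Phi$ satisfies $w\Phi=F(x+w)-F(x)$, and so $\Phi+w\Phi_w=F'(x+w)$. Set $\Xi=B\,\Phi(r,W)$, so that $\Theta=\tr\Xi$. By (\ref{GC}),
\[
(D-\omega)(B^{j+1}\bB^j)=(j+1)ZB^j\bB^j+j\bZ B^{j+1}\bB^{j-1},
\]
and consequently
\begin{equation}\label{trans}
(D-\omega)\Xi=ZF'(\Omega^\top)+\tfrac12\bZ B^2\Phi_w(r,W).
\end{equation}

It remains to take the trace of the left side. Define a vector field $J$ tangent to the leaves by $\la J,v\ra=\tr(v^\flat\,i_N\Xi)$. If $a$ is a symmetric $(1,1)$-form on a leaf, let $a\cdot\Xi$ denote its action as a derivation on the values of $\Xi$. Diagonalizing $a$ shows that
\begin{equation}\label{deriv}
\tr(a\cdot\Xi)=(\tr a)\Theta-\tr(a\,\Xi).
\end{equation}
In leaf coordinates $x^i$ transported by $\partial_t$ we have $D_t\partial_i=\phi A(\partial_i)$ and
\[
(D\Xi)(\partial_t,\partial_I)=D_t\big(\Xi(\partial_I)\big)-\big(D(\phi\,i_N\Xi)\big)(\partial_I).
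\]
Pairing with $dx^I$ and summing gives $\phi\tr i_ND\Xi=\partial_t\Theta+\phi\tr(A\cdot\Xi)-\dv(\phi J)$. Also $\tr i_N(\omega\Xi)=k(N,N)\Theta-\la X,J\ra$. Hence
\begin{equation}\label{trace}
\tr i_N(D-\omega)\Xi=\phi^{-1}\partial_t\Theta+\big(H-k(N,N)\big)\Theta-\tr(A\,\Xi)-\dv J+\la Y,J\ra .
\end{equation}
Since $A=\frac12(\chi-\bchi)$, and $\frac12\bchi\,\Xi=W\Phi(r,W)=F(\Omega^\top)-F(r)$ on the leaves,
\[
\tr(A\,\Xi)=\tfrac12\theta\Theta-\tfrac12\tr(\chi\cdot\Xi)-\tr F(\Omega^\top)+\tr F(r).
\]
We combine this with (\ref{constraint}), (\ref{trans}) and (\ref{trace}). The terms $\tr F(\Omega^\top)$ cancel, leaving
\begin{equation}\label{var}
\begin{split}
\phi^{-1}\partial_t\Theta-b\,\Theta={}&\dv J-\la Y,J\ra+\tfrac12(S+q)-\calT(U,K)\\
&-\tfrac12\tr(\chi\cdot\Xi)+\tfrac12\tr i_N\big(\bZ B^2\Phi_w(r,W)\big),
\end{split}
\end{equation}
where $q=\sum_{p\ge2}\alpha_pL_p$ and $b=\frac12\theta-H+k(N,N)$. When $\ell=0$ we have $J=Y$, and (\ref{var}) reduces to the variation formula used in \cite{GS}.

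\medskip
\noindent
{\it Step 2. The stability inequality.} Rescale so that $\rho$ is a dimensional constant, large enough that (\ref{radius}) and the Gauss equation give $|\Rm|\le1$ for the induced metric. The bounds (\ref{radius}) persist on surfaces close to $\S$. Put $\e=\ell^2$. Then $|\alpha_p|\le\e^{p-1}$, and $\e$ is as small as we wish if $\kappa$ is small.

After substituting $r=\Omega^\top-W$, the form $\Xi-B$ is a polynomial in $\Omega^\top$, $B$ and $\bB$ with coefficients $O(\e)$, and each of its monomials contains $B$. By (\ref{Y}),
\begin{equation}\label{J}
J=PY+J_0,\qquad P={\rm Id}+O(\e),\qquad J_0=O(\e|\chi|),
\end{equation}
where $P$ and $J_0$ do not depend on $\phi$. Similarly $\tr(\chi\cdot\Xi)=(1+O(\e))|\chi|^2$. The last term of (\ref{var}) contains $B^2$, so it is $O(\e)(|\chi|^2+|\chi||Y|)$. For small $\e$ it follows that
\[
\phi^{-1}\partial_t\Theta-b\,\Theta\le\dv J-\tfrac23|J|^2-\tfrac14|\chi|^2+\tfrac12(S+q)-\calT(U,K).
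\]
As in \cite{GS}, we multiply by $2\psi^2$ and integrate by parts. Since $4|\psi||\D\psi||J|\le3|\D\psi|^2+\frac43|J|^2\psi^2$, every smooth $\psi$ satisfies
\begin{equation}\label{stab}
\int_{\S_t}3|\D\psi|^2+(S+q)\psi^2\ge2\int_{\S_t}\Big(\calT(U,K)+\tfrac14|\chi|^2+\phi^{-1}\partial_t\Theta-b\,\Theta\Big)\psi^2 .
\end{equation}

For a closed connected Riemannian manifold with metric $h$, and a function $q$ on it, let $\mu_\gamma(h,q)$ be the lowest eigenvalue of $-\gamma\triangle+S+q$. We claim that, unless $\S$ is exceptional, the induced metric of $\S$ or of a nearby surface satisfies
\begin{equation}\label{pos}
\mu_\gamma(h,q)\ge0,\quad\mbox{with strict inequality if $h$ is Ricci flat,}
\end{equation}
for $\gamma=3$. The argument follows \cite{G1,G2}.

By the Gauss equation, the expansion $\Theta[u]$ of the normal graph of a function $u$ over $\S$ depends only on the $2$-jet of $u$. By (\ref{var}) and (\ref{J}), its linearization $\calL$ has principal part $-\dv(P\D\,\cdot\,)$ and so is elliptic. Thus $\calL$ and its adjoint have a common real simple principal eigenvalue $\lambda_1$, with positive eigenfunctions \cite{AMS}. Vary $\S$ using the eigenfunction of $\calL$ as $\phi$. If $\lambda_1<0$, this produces surfaces just outside $\S$ with $\Theta<0$. So $\lambda_1\ge0$, and (\ref{stab}) gives $\mu_3(h,q)\ge0$ on $\S$, with strict inequality if $\lambda_1>0$.

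Suppose $\lambda_1=0$. The map $(u,c)\mapsto(\Theta[u]-c,\int u)$, from $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}\times\mathbb R$, has invertible derivative at the origin. Indeed the derivative has index zero, and if $\calL u=c$, then pairing with the adjoint eigenfunction gives $c=0$, so that $u$ is a multiple of $\phi$. The preimages of the points $(0,t)$ give a smooth foliation $\S_t$, $0\le t\le t_0$, of an outer neighborhood of $\S$, whose leaves have constant expansion $\Theta(t)$. For $t_0$ small, the definition of a horizon gives $\Theta(t)\ge0$.

Let $b_0$ be the maximum of $|\phi b|$ for this foliation. If $\Theta'(t)>b_0\Theta(t)$ for some $t$, then (\ref{stab}) gives $\mu_3>0$ on $\S_t$. Otherwise $\Theta\equiv0$, by Gronwall's inequality. Then (\ref{stab}) gives $\mu_3\ge0$ on every leaf, with strict inequality unless $\chi$ and $\calT(U,K)$ vanish there. So if (\ref{pos}) fails on every leaf, $\S$ is exceptional. This proves the claim.

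\medskip
\noindent
{\it Step 3. Removing the higher curvature terms.} The rest of the proof is Riemannian. With Step 5 in mind, we allow slightly more general potentials,
\begin{equation}\label{q}
q=\sum_{p\ge2}a_pL_p+\eta\big(4|\Ric|^2-\sqrt\e\,|\D\Ric|^2\big),\qquad|a_p|\le\e^{p-1},\quad0\le\eta\le\e,
\end{equation}
where $a_p$ and $\eta$ are constants.

\begin{lem}\label{flow}
Let $m\ge3$ and $0<\gamma<4$. There are positive constants $c$, $C$ and $\e_*$, depending only on $m$ and $\gamma$, for which the following holds. Let $(\S^m,h)$ be closed and connected with $|\Rm|\le1$, and let $q$ be as in (\ref{q}) with $\e\le\e_*$. Then there is a metric $\tilde h$, with $C^{-1}h\le\tilde h\le Ch$ and $|\D^j\Rm|\le C(m,j)$ for all $j$, such that for $0\le\delta\le\e$,
\begin{equation}\label{gain}
\mu_\gamma\Big(\tilde h,\ (a_2+C\e^2+C\delta)|\Rm|^2-c|\Ric|^2-\delta|\D\Rm|^2\Big)\ge\mu_\gamma(h,q).
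\end{equation}
The curvatures on the left are those of $\tilde h$. The inequality is strict unless $h$ is Ricci flat.
\end{lem}

\noindent
{\it Proof.} The Ricci flow $h(t)$ starting at $h$ exists up to a time $\tau=\tau(m)\le1$, with $|\D^j\Rm|\le C(m,j)t^{-j/2}$ \cite{CK}. We take $\tilde h=h(\tau)$. Let $u=e^{-v}$ be any positive solution of $\partial_tu=-\triangle u+Su$ on $[0,\tau]$ with $\int u=1$. For every function $w$ we then have $\frac d{dt}\int wu=\int(\partial_tw-\triangle w)u$. Define
\[
M_j=\int|\D^j\Rm|^2u,\qquad Q_j=\int|\D^j\Ric|^2u,\qquad\calG_p=\int L_pu,
\]
\[
\calE=\int\gamma|\D\sqrt u|^2+Su,\qquad\calD=\int\big(|\Ric|^2+|\D^2v|^2\big)u,\qquad I=\int_0^\tau\calD\,dt .
\]
All constants below are independent of $u$ and $\e$.

The quantity $\calE$ is a convex combination of Perelman's energy and $\int Su$. Hence \cite{P,Li}
\begin{equation}\label{mono}
\calE'=\frac\gamma2\int|\Ric+\D^2v|^2u+\Big(2-\frac\gamma2\Big)\int|\Ric|^2u\ge4c_0\calD
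\end{equation}
for some $c_0=c_0(\gamma)>0$. Integration by parts gives
\[
\int|\D v|^4u=\int\big(|\D v|^2\triangle v+2\D^2v(\D v,\D v)\big)u .
\]
By the Schwarz inequality $\int|\D v|^4u\le C\calD$, and therefore $\int|\D^2u|^2/u\le C\calD$.

Along the flow, $\partial_tL_p=\Pi^{ijkl}\D_i\D_k\Ric_{jl}+O(|\Rm|^p|\Ric|)$, where $\Pi$ is a constant multiple of $\partial L_p/\partial R_{ijkl}$. This tensor is $O(|\Rm|^{p-1})$, and by the second Bianchi identity it is divergence free in each index. We may thus move both derivatives onto $u$. For $p\ge2$ this gives
\begin{equation}\label{Gp}
|\calG_p'|\le C\int|\Rm|\big(|\Ric|u+|\D^2u|\big)\le C\sqrt{M_0\calD}.
\end{equation}
By (\ref{GB}), $M_0\le\calG_2+4\calD$. So $|\calG_2'|\le C(|\calG_2|+\calD)$, and integrating backward from $\tau$ gives $|\calG_2|\le C(M_0(\tau)+I)$ on $[0,\tau]$. It follows that
\begin{equation}\label{M}
\int_0^\tau M_0\,dt\le C\big(M_0(\tau)+I\big).
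\end{equation}

The standard evolution equations for $\Rm$, $\Ric$ and their first derivatives give
\[
M_0'\le-2M_1+CM_0,\qquad M_1'\le CM_1,
\]
\[
|Q_0'+2Q_1|\le CQ_0,\qquad Q_1'\le Ct^{-1/2}(Q_0+Q_1).
\]
For the last of these we used $(\partial_t-\triangle)\D\Ric=\Rm*\D\Ric+\D\Rm*\Ric$. The first two show that $(t^2M_1+C'tM_0)'\le CM_0$ for a suitable constant $C'$. The third gives $Q_0'\le CQ_0$. With (\ref{M}) we obtain
\begin{equation}\label{end}
M_1(\tau)\le C\big(M_0(\tau)+I\big),\qquad Q_0(\tau)\le CI .
\end{equation}

Since $t^{-1/2}$ is integrable, the last two inequalities also give $(Q_0+Q_1)(t)\le C(Q_0+Q_1)(0)$, and then $Q_0(0)\le Q_0(t)+C_1t\,(Q_0+Q_1)(0)$. If $\eta>0$, average this over $0\le t\le s$, where $s=\sqrt\e/(4C_1)\le\tau$. After absorbing the term in $Q_0(0)$ we get $Q_0(0)\le2I/s+\frac14\sqrt\e\,Q_1(0)$. Thus in all cases
\begin{equation}\label{start}
\eta\big(4Q_0-\sqrt\e\,Q_1\big)(0)\le C\sqrt\e\,I .
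\end{equation}

Next, (\ref{Gp}), (\ref{M}), (\ref{GB}) and (\ref{end}) imply
\[
\sum a_p\big(\calG_p(0)-\calG_p(\tau)\big)\le c_0I+C\e^2\big(M_0(\tau)+I\big),
\]
\[
\sum a_p\calG_p(\tau)\le(a_2+C\e^2)M_0(\tau)+C\e I .
\]
Use $\sqrt u$ as a test function at time zero. For small $\e$, these estimates together with (\ref{mono}) and (\ref{start}) yield
\[
\mu_\gamma(h,q)\le\calE(\tau)+(a_2+C\e^2)M_0(\tau)-2c_0I .
\]
If $c$ and $\e$ are small, (\ref{end}) gives $cQ_0(\tau)+\delta M_1(\tau)\le c_0I+C\delta M_0(\tau)$. Hence
\[
\mu_\gamma(h,q)+c_0I\le\big(\calE+(a_2+C\e^2+C\delta)M_0-cQ_0-\delta M_1\big)(\tau).
\]
We are free to prescribe $u(\tau)$. Taking it to be the square of the normalized first eigenfunction for the left side of (\ref{gain}) proves that inequality. Finally, $I>0$ unless $h$ is Ricci flat. \qed

\noindent
{\it Step 4. Proof of (a) and (c).} Apply Lemma \ref{flow}, with $\gamma=3$, $a_p=\alpha_p$ and $\eta=\delta=0$, to the surface satisfying (\ref{pos}). We obtain a metric $\tilde h$ on $\S$ with
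\begin{equation}\label{final}
\mu_3\big(\tilde h,\ (\alpha_2+C\e^2)|\Rm|^2-c|\Ric|^2\big)>0 .
\end{equation}
If $\alpha_2\le-\e^2/(\kappa\rho)^2$ and $\kappa$ is small, this potential is nonpositive. The same is true if $m=3$ and $\e$ is small, since then $L_2=0$ and $|\Rm|^2\le4|\Ric|^2$. In both cases $-3\triangle+S$ is a positive operator for $\tilde h$. As $3<4(m-1)/(m-2)$, so is the conformal Laplacian, and $\tilde h$ is conformal to a metric of positive scalar curvature. This proves (a).

If (c) were false, there would be a sequence of counterexamples with $\Lambda$ fixed and $\e\to0$. By Step 2 each has $\mu_3(h,q)\ge0$, so the corresponding metrics $\tilde h$ satisfy (\ref{final}) with weak inequality. These metrics have bounded diameter, volume bounded below, and uniform bounds on all derivatives of curvature. By Cheeger--Gromov compactness, a subsequence of the manifolds are diffeomorphic to one another and their metrics converge smoothly. The limit $h_\infty$ has $\mu_3(h_\infty,-c|\Ric|^2)\ge0$. So either $h_\infty$ is Ricci flat or $\mu_3(h_\infty,0)>0$. Either case is a contradiction.

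\medskip
\noindent
{\it Step 5. Proof of (b).} Call a closed connected manifold {\it $(\gamma,\e)$-admissible} if it carries a metric with $|\Rm|\le1$ for which (\ref{pos}) holds with some potential of the form (\ref{q}). By Step 2, $\S$ is $(3,\e)$-admissible. We show that admissibility passes to minimizing hypersurfaces.

\begin{lem}\label{descent}
Let $4\le m\le7$ and $0<\gamma<4$. There are $\gamma'\in(0,4)$ and $C$ such that the following holds for all $\e>0$ sufficiently small in terms of $m$ and $\gamma$. If $\S^m$ is oriented and $(\gamma,\e)$-admissible, then each class in $H_{m-1}(\S;\mathbb Z)$ is an integer combination of classes of oriented embedded $(\gamma',C\e)$-admissible hypersurfaces.
\end{lem}

\noindent
{\it Proof.} Give $\S$ the metric $\tilde h$ of Lemma \ref{flow}, and take $\delta=\e$. Then $\mu_\gamma(\tilde h,q_1)>0$, where
\[
q_1=C\e|\Rm|^2-c|\Ric|^2-\e|\D\Rm|^2 .
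\]
Writing the first eigenfunction as $e^{-2f/\gamma}$, we have
\begin{equation}\label{weight}
S+q_1+2\triangle f-\tfrac4\gamma|\D f|^2>0 .
\end{equation}
For each $x\in\S$, the map $\exp_x$ is a local diffeomorphism on a ball $\mathbb B$ of fixed radius, on which the pulled back metric is uniformly controlled in every $C^j$. The eigenvalue is bounded, and so is $S+q_1$ with all its derivatives. The Harnack inequality and Schauder estimates on $\mathbb B$ therefore bound $|\D^jf|$ uniformly for each $j\ge1$.

Let $T$ be an integral cycle in the given class which minimizes the mass $\mathbf M$ in the metric $e^{-2f/(m-1)}\tilde h$. Since $m\le7$, it is a sum of smooth closed connected oriented embedded hypersurfaces with multiplicities \cite{Si}. Let $\Gamma$ be one of them. In this proof $\nu$, $A$ and $H$ denote its unit normal, second fundamental form and mean curvature in $\tilde h$. We claim that
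\begin{equation}\label{Abound}
|A|+|\D A|\le C .
\end{equation}

As $\S$ may be collapsed, we first check that the pullback $T'$ of $T$ to $\mathbb B$ is minimizing. We use Federer's theorem that, in codimension one in an oriented manifold, every positive multiple $jT$ is minimizing in its own class \cite[5.10]{F}. A competitor for $T'$ has the form $T'+\partial w$, where $w$ is a compactly supported integer valued BV function on $\mathbb B$. Let $\bar w$ be its pushforward to $\S$, and let $j$ bound the number of preimages of a point in the support of $w$. The triangle inequality, applied sheet by sheet, gives
\[
0\le\mathbf M(jT+\partial\bar w)-j\,\mathbf M(T)\le\mathbf M(T'+\partial w)-\mathbf M(T').
\]
So $T'$ is minimizing, and it decomposes into minimizing boundaries. After normalizing $f(x)=0$, the interior estimates for minimizing boundaries of dimension at most six \cite{Si} give (\ref{Abound}).

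The next computation is the usual one in the Schoen--Yau method. The first variation gives $H=\partial_\nu f$, and the second gives
\[
\int_\Gamma\Big(|\D\varphi|^2-\big(|A|^2+\Ric(\nu,\nu)+\D^2f(\nu,\nu)\big)\varphi^2\Big)e^{-f}\ge0
\]
for all $\varphi$. By the Gauss equation, (\ref{weight}) and $\gamma<4$,
\begin{align*}
2\big(|A|^2+\Ric(\nu,\nu)+\D^2f(\nu,\nu)\big)&=S-S_\Gamma+|A|^2-H^2+2\triangle f-2\triangle_\Gamma f\\
&>-q_1-S_\Gamma+|A|^2-2\triangle_\Gamma f+\tfrac4\gamma|\D^\Gamma f|^2 .
\end{align*}
Put $\varphi=\psi e^{f/2}$ and integrate by parts. The terms containing $f$ add up to $-2\psi\la\D\psi,\D^\Gamma f\ra-(\frac4\gamma-\frac12)|\D^\Gamma f|^2\psi^2$. Completing the square, we find for all $\psi\not\equiv0$ that
\begin{equation}\label{slice}
\int_\Gamma\gamma_1|\D\psi|^2+(S_\Gamma+q_1-|A|^2)\psi^2>0,\qquad\gamma_1=\frac{16}{8-\gamma}<4 .
\end{equation}

We must now replace the ambient curvature in $q_1$ by that of $\Gamma$. With indices tangent to $\Gamma$, let $\calC_{ijk}=\D_iA_{jk}-\D_jA_{ik}$, which equals $R_{ijk\nu}$ up to sign. The components $R_{ijkl}$ differ from $\Rm_\Gamma$ by terms quadratic in $A$, and $R_{i\nu j\nu}=\Ric_{ij}-\sum_kR_{ikjk}$. Using (\ref{Abound}), we get
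\begin{align}
|\Rm|^2&\le C\big(|\Rm_\Gamma|^2+|\calC|^2+|\Ric|^2+|A|^2\big),\label{split}\\
|\D^\Gamma\calC|+|\D^\Gamma\Ric_\Gamma|&\le C\big(|\D\Rm|+|A|\big).\label{dsplit}
\end{align}
Since $|\calC|^2=2\calC^{ijk}\D_iA_{jk}$ and $\calC$ is bounded, integration by parts and (\ref{dsplit}) give
\[
\int_\Gamma|\calC|^2\psi^2\le C\int_\Gamma|A|\big(|\D\Rm|\psi^2+|A|\psi^2+|\psi||\D\psi|\big).
\]
Insert this and (\ref{split}) into $q_1$, and use $C\e|A||\D\Rm|\le\frac\e2|\D\Rm|^2+\frac12C^2\e|A|^2$. For small $\e$,
\[
\int_\Gamma(q_1-|A|^2)\psi^2\le\int_\Gamma C\e|\D\psi|^2+\Big(C\e|\Rm_\Gamma|^2-\frac\e2|\D\Rm|^2-\frac12|A|^2\Big)\psi^2 .
\]
Set $\gamma'=(\gamma_1+4)/2$. By (\ref{slice}) and (\ref{dsplit}), the induced metric on $\Gamma$ satisfies
\[
\mu_{\gamma'}\big(h_\Gamma,\ C_2\e|\Rm_\Gamma|^2-C_2^{-1}\e|\D^\Gamma\Ric_\Gamma|^2\big)>0 .
\]
The curvature of $\Gamma$ is bounded. After scaling $h_\Gamma$ by a fixed constant and enlarging $C_2$, we may assume $|\Rm_\Gamma|\le1$. Put $\e'=C_2\e$. For small $\e$ we have $(\e')^{3/2}\le C_2^{-1}\e$. By (\ref{GB}), the last potential is then at most
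\[
\e'L_2+\e'\big(4|\Ric_\Gamma|^2-\sqrt{\e'}\,|\D^\Gamma\Ric_\Gamma|^2\big),
\]
which has the form (\ref{q}). Hence $\Gamma$ is $(\gamma',\e')$-admissible. \qed

To prove (b) we may assume $\e>0$, since the potential of Step 2 remains of the form (\ref{q}) when $\e$ is increased. Apply Lemma \ref{descent} to the Poincar\'e dual of $\xi_1$. In each resulting hypersurface, apply it to the dual of the restriction of $\xi_2$, and so on. After $m-3$ steps, the dual of $\xi_1\cup\dots\cup\xi_{m-3}$ is an integer combination of $(\gamma'',C\e)$-admissible $3$-manifolds, where $\gamma''<4$ and $C$ depend only on $m$. If $\kappa$ is small, the argument of Step 4 for $m=3$, with $\gamma''$ in place of $3$, shows that each of them is of positive Yamabe type. This completes the proof of the theorem. \qed

\medskip
\noindent
{\bf Concluding Remarks.}

\smallskip
\noindent
1. The sign condition in (a) cannot be dropped for any $n\ge5$. Consider Einstein--Gauss--Bonnet gravity, and let $V=\S\times(-z_0,z_0)$ have $k=0$ and metric $g_V=\phi^2dz^2+h+z^2\beta$. Here $\phi$ is a positive function and $\beta$ a symmetric tensor on $\S$. Since $k=0$, the momentum density vanishes. At $z=0$ we have $\chi=0$, $P=h-4\alpha G$, $\partial_z\theta=\phi^{-1}\tr\beta$ and $\partial_z\Theta=\phi^{-1}\la P,\beta\ra$. So (\ref{var}) becomes
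\begin{equation}\label{example}
\calT(U,U)=-\phi^{-1}\dv(P\D\phi)+\tfrac12(S+\alpha L_2)-\phi^{-2}\la P,\beta\ra .
\end{equation}
For the spacetime metric $-dt^2+g_V+t^2\sigma$, the spatial part of $\calT$ at $t=0$ is affine in $\sigma$, with linear part $\sigma-(\tr\sigma)g_V+O(|\alpha||\Rm_V||\sigma|)$. At weak coupling we can make it vanish by a choice of $\sigma=O(|\Rm_V|)$. If (\ref{example}) is positive, then $\calT(X,Y)>0$ along $\S$ for all nonzero future causal $X$ and $Y$. The dominant energy condition then holds in a spacetime neighborhood of $\S$.

Now let $h$ be a Ricci flat metric on ${\rm K3}\times T^{m-4}$, a manifold which is not of positive Yamabe type \cite{GL1}. For $\alpha>0$ the first eigenvalue of $-\triangle+\frac12\alpha|\Rm|^2$ is positive. Take $\phi$ to be its eigenfunction with mean one, and $\beta=\delta h$ with $\delta>0$ small. Then (\ref{example}) is positive. As $\alpha\to0$ we have $\phi\to1$ smoothly, so $\rho$ can be kept fixed and $\ell/\rho\to0$. The level sets of $z$ just outside $\S$ have $\Theta>0$. By ellipticity, a $C^2$-small graph outside $\S$ has $\Theta>0$ at its highest point. Thus $\S$ is an outer apparent horizon, and it is not exceptional.

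\medskip
\noindent
2. The theorem is false if $\Theta$ is replaced by $\theta$, already for $n=4$ and arbitrarily small $\alpha\ne0$. On $T^3$ take
\[
h=a^2(\cos x\,dy+\sin x\,dw)^2+a^{-2}(\cos x\,dw-\sin x\,dy)^2+dx^2 .
\]
By Milnor's formulas \cite{Mi}, the Ricci tensor is diagonal in the displayed orthonormal coframe, with entries $\frac12(a^4-a^{-4})$, $-\frac12(a^4-a^{-4})$ and $-\frac12(a^2-a^{-2})^2$. Take $\phi=1$ and $\beta={\rm sgn}(\alpha)\,{\rm diag}(1,-1,0)+\delta h$. Then (\ref{example}) equals
\[
4|\alpha|(a^4-a^{-4})-\tfrac14(a^2-a^{-2})^2+O(\delta),
\]
which is positive if $a>1$ is close to $1$ and $\delta>0$ is small. The level sets just outside $\S$ have $\theta>0$. So this torus is an outer apparent horizon in the sense of \cite{GS}, and $\calT(U,K)>0$ on it.

\medskip
\noindent
3. The proof uses the energy condition only through $\calT(U,K)\ge0$ on $\S$ and nearby surfaces. If $\Theta=0$ and the principal eigenvalue of $\calL$ is positive, this inequality is needed only on $\S$, and there is no exceptional case. A nonnegative cosmological constant may be included in $\calT$.

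\medskip
\noindent
4. Two questions are left open. The restriction $n\le8$ in (b) comes from the regularity of $\Gamma$ and the bound (\ref{Abound}), and we do not know whether it is necessary. Also, the theorem applies to a cross section of a stationary event horizon provided there are no nearby surfaces outside it with $\Theta<0$. In Einstein gravity this follows from the Raychaudhuri equation and global causal assumptions. In Lovelock gravity we have taken it as a hypothesis.

\begin{thebibliography}{99}

\bibitem{AMS} L. Andersson, M. Mars and W. Simon, {\it Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. {\bf 12} (2008), 853--888.

\bibitem{BH} S. Bhattacharyya, F. M. Haehl, N. Kundu, R. Loganayagam and M. Rangamani, {\it Towards a second law for Lovelock theories}, arXiv:1612.04024.

\bibitem{CP} S. Chakraborty and K. Parattu, {\it Null boundary terms for Lanczos--Lovelock gravity}, arXiv:1806.08823.

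\bibitem{CK} B. Chow and D. Knopf, {\it The Ricci flow: an introduction}, Amer. Math. Soc., 2004.

\bibitem{DG} G. Dotti and R. J. Gleiser, {\it Obstructions on the horizon geometry from string theory corrections to Einstein gravity}, Phys. Lett. B {\bf 627} (2005), 174--179.

\bibitem{F} H. Federer, {\it Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. {\bf 24} (1974), 351--407.

\bibitem{G1} G. J. Galloway, {\it Rigidity of marginally trapped surfaces and the topology of black holes}, Comm. Anal. Geom. {\bf 16} (2008), 217--229.

\bibitem{G2} G. J. Galloway, {\it Rigidity of outermost MOTS: the initial data version}, Gen. Relativ. Gravit. {\bf 50} (2018), 32.

\bibitem{GS} G. J. Galloway and R. Schoen, {\it A generalization of Hawking's black hole topology theorem to higher dimensions}, Comm. Math. Phys. {\bf 266} (2006), 571--576.

\bibitem{GL1} M. Gromov and H. B. Lawson, {\it Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. {\bf 111} (1980), 209--230.

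\bibitem{GL2} M. Gromov and H. B. Lawson, {\it Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES {\bf 58} (1983), 83--196.

\bibitem{H} S. W. Hawking, {\it Black holes in general relativity}, Comm. Math. Phys. {\bf 25} (1972), 152--166.

\bibitem{JM} T. Jacobson and R. C. Myers, {\it Black hole entropy and higher curvature interactions}, Phys. Rev. Lett. {\bf 70} (1993), 3684--3687.

\bibitem{KR} \'A. D. Kov\'acs and H. S. Reall, {\it Well-posed formulation of Lovelock and Horndeski theories}, Phys. Rev. D {\bf 101} (2020), 124003.

\bibitem{La} M.-L. Labbi, {\it Double forms, curvature structures and the $(p,q)$-curvatures}, Trans. Amer. Math. Soc. {\bf 357} (2005), 3971--3992.

\bibitem{Li} J.-F. Li, {\it Eigenvalues and energy functionals with monotonicity formulae under Ricci flow}, Math. Ann. {\bf 338} (2007), 927--946.

\bibitem{Lo} D. Lovelock, {\it The Einstein tensor and its generalizations}, J. Math. Phys. {\bf 12} (1971), 498--501.

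\bibitem{MWR} H. Maeda, S. Willison and S. Ray, {\it Lovelock black holes with maximally symmetric horizons}, arXiv:1103.4184.

\bibitem{Mi} J. Milnor, {\it Curvatures of left invariant metrics on Lie groups}, Adv. Math. {\bf 21} (1976), 293--329.

\bibitem{MRS} A. K. Mishra, M. Rahman and S. Sarkar, {\it Black hole topology in $f(R)$ gravity}, arXiv:1806.06596.

\bibitem{My} R. C. Myers, {\it Higher-derivative gravity, surface terms, and string theory}, Phys. Rev. D {\bf 36} (1987), 392--396.

\bibitem{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{R} I. R\'acz, {\it A simple proof of the recent generalisations of Hawking's black hole topology theorem}, arXiv:0806.4373.

\bibitem{SW} S. Sarkar and A. C. Wall, {\it Generalized second law at linear order for actions that are functions of Lovelock densities}, arXiv:1306.1623.

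\bibitem{SY} R. Schoen and S.-T. Yau, {\it On the structure of manifolds with positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem{Si} L. Simon, {\it Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Z} B. Zwiebach, {\it Curvature squared terms and string theories}, Phys. Lett. B {\bf 156} (1985), 315--317.

\end{thebibliography}

\end{document}
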